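\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}{A\hspace{-3pt}}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\Loss}{\mathcal L}
\newcommand{\Rad}{\mathfrak R}
\newcommand{\Rex}{\mathcal R^{\mathrm{ex}}_m}
\newcommand{\Riid}{\mathcal R^{\mathrm{iid}}_m}
\newcommand{\Sh}{\widehat S}
\newcommand{\Ss}{S^\star}
\newcommand{\qs}{q^\star}
\newcommand{\Ch}{\widehat{\mathcal C}}
\newcommand{\Cs}{\mathcal C^\star}
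\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}

\title{Conic Conformal Calibration and Minimax Limits of\\ Prediction under Unknown Covariate Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much extra length a prediction set needs in order to keep finite-sample coverage under every covariate shift in a class $\W$ of likelihood ratios or groups.
Conformalized quantile regression over the convex cone generated by $\W$ is valid for all these shifts at once, with no tuning parameter and no restriction on the size of $\W$.
Under local regularity conditions, its expected excess length over the shortest valid oracle is bounded by the squared score error plus the offset Rademacher complexity of the symmetric convex hull of $\W$.
For every class closed under complements and every covariate law, this complexity is also a lower bound for all rules valid under exchangeability.
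Rules valid only for i.i.d.\ data still pay the minimax risk of regression over the hull.
The resulting sharp rate for coverage conditional on groups of VC complexity $d$ is $m^{-(d+1)/(2d+1)}$, which is faster than $m^{-1/2}$.
For $\beta$-H\"older shifts in dimension $d$ it is $m^{-2\beta/(2\beta+d)}$; when $\beta<d/2$, every conformal rule misses this rate by a polynomial factor.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 62G15, 62C20, 62G08.

\section{Introduction}

Suppose that $m$ calibration pairs follow $P=P_X\otimes P_{Y\mid X}$ and that an independent test pair follows $Q_X\otimes P_{Y\mid X}$.
If the ratio $dQ_X/dP_X$ is known, weighted conformal prediction \cite{TBCR} gives a set $\CC$ with
\begin{equation}\label{eq:intro}
\PP\{Y\in\CC(X)\}\ge1-\alpha .
\end{equation}
Isaev et al.~\cite{Isaev} bound the length and conditional coverage errors of this set, and they prove matching calibration lower bounds on two atomic constructions.
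In applications the ratio is seldom known. If it is left unrestricted, \eqref{eq:intro} becomes conditional validity, which only uninformative rules satisfy \cite{Vovk12,BCRT}.
The standard compromise requires \eqref{eq:intro} whenever $dQ_X/dP_X$ is proportional to some member of a class $\W$ \cite{BCRT,GCC}. Indicator functions give coverage conditional on groups.
How much longer than an oracle must such a set be?

We answer this question for a general class $\W$. The rule that we analyze solves one linear program on the calibration sample augmented by the test point. Its dual is quantile regression of the score over the cone generated by $\W$.
The rule satisfies \eqref{eq:intro} for every shift in $\W$. If the fitted score estimates the inverse conditional density with error $\epsilon$, then
\begin{equation}\label{eq:intro2}
\E|\Ch(X)|-\E|\Cs(X)|\lesssim\epsilon^2+\Rad_N,
\qquad
\Rad_N=\E\sup_{v\in\V}\frac1N\sum_{i=1}^N\bigl\{\xi_iv(X_i)-v(X_i)^2\bigr\}.
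\end{equation}
Here $N=m+1$, the $\xi_i$ are independent random signs, and $\V$ is the symmetric convex hull of $\W$. Lengths are averaged over $P_X$, and $\Cs$ is the shortest set that is valid over $\W$ when $P$ is known.

We call the smallest possible additive term in \eqref{eq:intro2} the \emph{price} of $\W$. It is denoted by $\Rex$ for rules valid under all exchangeable laws, and by $\Riid$ for rules valid under all i.i.d.\ laws. Our main result is that, for classes closed under $w\mapsto1-w$ and for every covariate law under which the likelihood ratios are bounded as in A\ref{A1} below,
\[
\varrho_m^2\lesssim\Riid\le\Rex\asymp\Rad_N .
\]
The radius $\varrho_m$ solves Le Cam's entropy equation for regression over $\V$. The two ends agree when the entropy of $\V$ grows with an exponent below $2$. In this range, distribution-free validity over $\W$ costs as much as estimating a regression function in $\V$ in squared loss. The lower bounds hold even when the oracle has exact conditional coverage. We obtain the following orders, with no logarithmic gaps.

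\begin{center}
\begin{tabular}{lcc}
\toprule
Class of shifts & $\Riid$ & $\Rex$\\
\midrule
Reweightings of $K\le m$ equally likely atoms & $K/m$ & $K/m$\\
Halfspace groups in $\R^d$, $d\ge2$ & $m^{-(d+1)/(2d+1)}$ & $m^{-(d+1)/(2d+1)}$\\
$\beta$-H\"older ratios on $[0,1]^d$, $\beta>d/2$ & $m^{-2\beta/(2\beta+d)}$ & $m^{-2\beta/(2\beta+d)}$\\
$\beta$-H\"older ratios on $[0,1]^d$, $\beta<d/2$ & $m^{-2\beta/(2\beta+d)}$ & $m^{-\beta/d}$\\
\bottomrule
\end{tabular}
\end{center}

The paper provides:
\begin{itemize}
\item a rule with finite-sample validity over an arbitrary class of shifts, exact optimality under exchangeability, and the oracle inequality \eqref{eq:intro2} (Proposition~\ref{prop:valid} and Theorem~\ref{thm:upper});
\item lower bounds for every class closed under complements and every covariate law, under both notions of validity (Theorems~\ref{thm:ex} and~\ref{thm:iid});
\item the sharp rate for the restricted conditional coverage problem of Barber et al.~\cite{BCRT} (Theorem~\ref{thm:vc});
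\item the sharp rates for smooth shifts, which show that conformal rules can be polynomially suboptimal for i.i.d.\ data (Theorem~\ref{thm:holder}).
\end{itemize}

\section{Related Work}

\paragraph{Covariate shift}
The bounds of \cite{Isaev} concern one known likelihood ratio. With an estimated ratio, the available coverage guarantees contain an error term or are asymptotic \cite{LeiCandes,YKT,WangGoel}. We keep the coverage guarantee exact and measure the cost in length.

\paragraph{Classes of groups and shifts}
Barber et al.~\cite{BCRT} obtain coverage on every sufficiently large group by maximizing over groupwise quantiles. For VC classes in a location model, the calibration term in their efficiency bound has order $m^{-1/2}$ up to logarithms. They also prove an impossibility result for very large classes.
Jung et al.~\cite{Jung} fit thresholds by quantile regression on group indicators. Gibbs, Cherian and Cand\`es~\cite{GCC} conformalize quantile regression over a linear space and randomize through its dual variables. Their coverage is exact in finite dimension, while their regularized rule for infinite-dimensional classes has a coverage error. Our rule is their dual construction with inequalities in place of equalities. This change makes regularization unnecessary.
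Areces et al.~\cite{Areces} and Bao et al.~\cite{Bao} study the coverage error that remains once the calibration sample is fixed. The $\sqrt{d/m}$ lower bound of \cite{Areces} concerns that loss and does not constrain expected length.

\paragraph{Optimal length}
Kiyani et al.~\cite{Kiyani} describe the shortest population set under linear coverage constraints by Lagrangian duality. Yang and Jin~\cite{YangJin} do so for inequality constraints from finitely many sources. Our oracle has the same form.
For marginal coverage, conformal prediction with the inverse density score is exactly optimal under exchangeability \cite{Hoff,TBR}, and Li~\cite{Li} extends this to one known shift. Proposition~\ref{prop:valid} uses their argument of conditioning on the unordered sample. These results identify an optimal rule under a single constraint. Our subject is the size of its excess length under a whole class of constraints.

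\paragraph{Complexity of convex classes}
Offset Rademacher complexity and its symmetrization argument come from Liang, Rakhlin and Sridharan~\cite{LRS}. The empirical excess risk that appears in our proofs is the Wilks statistic studied in \cite{BoucheronMassart}. For the relation between local entropy and minimax risk, see \cite{YangBarron,Neykov}. The gap between our two prices parallels the suboptimality of minimum contrast estimators over large classes \cite{BirgeMassart}.

\section{Conic Conformal Calibration}\label{sec:rule}

Let $\X$ and $\Y$ be standard Borel spaces. Fix $\alpha\in(0,1)$ and put $\tau=1-\alpha$ and $N=m+1$. The test pair is $(X,Y)=(X_N,Y_N)$. We condition on the training fold, so the fitted score $\Sh\colon\X\times\Y\to[0,M]$ is a fixed measurable function. We write $P_N$ for the average over $i=1,\dots,N$ and $\|\cdot\|$ for the $L^2(P_X)$ norm.

Let $\W$ be a nonempty class of measurable functions $\X\to[0,1]$. To make suprema measurable, we assume for all classes that every member is a pointwise limit of a sequence from one countable subclass. With finite sums over $w_j\in\W$, set
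\[
\Lambda=\Bigl\{\sum_ja_jw_j:a_j\ge0\Bigr\},
\qquad
\V=\Bigl\{\sum_ja_jw_j:\sum_j|a_j|\le1\Bigr\}.
\]
A rule $\CC$ is a measurable, possibly randomized prediction set built from the first $m$ pairs. Consider the requirement
\begin{equation}\label{eq:valid}
\E\bigl[w(X)\bigl(\one\{Y\in\CC(X)\}-\tau\bigr)\bigr]\ge0\qquad\text{for all }w\in\W .
\end{equation}
When the $N$ pairs are i.i.d., \eqref{eq:valid} is the guarantee \eqref{eq:intro} for all targets $dQ_X\propto w\,dP_X$. A rule is \emph{iid-valid} if \eqref{eq:valid} holds for every i.i.d.\ law of the $N$ pairs. It is \emph{ex-valid} if \eqref{eq:valid} holds for every exchangeable law. The latter is the guarantee that conformal arguments provide.

\paragraph{Calibration rule}
Given $N$ pairs with scores $\Sh_i=\Sh(X_i,Y_i)$, let $z=(z_1,\dots,z_N)$ be the solution of smallest Euclidean norm of
\begin{equation}\label{eq:LP}
\min_{z\in\mathcal Z}P_N(\Sh z),
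\qquad
\mathcal Z=\bigl\{z\in[0,1]^N:P_N[w(z-\tau)]\ge0\text{ for all }w\in\W\bigr\}.
\end{equation}
Write $z_N(x,y)$ for its last coordinate when the last pair is $(x,y)$. With an independent uniform variable $U$, the \emph{conic rule} is
\[
\Ch(x)=\{y\in\Y:U\le z_N(x,y)\}.
\]
For a score $S$ and a threshold function $q$, put $g_q(S)=\tau q-(q-S)_+$. This equals $\tau S$ minus the pinball loss of $S-q$ at level $\tau$.

\begin{proposition}\label{prop:valid}
For every $\W$ and $\Sh$, the rule $\Ch$ is ex-valid, and each $\Ch(x)$ is a sublevel set of $\Sh(x,\cdot)$. Under every i.i.d.\ law, every ex-valid rule $\CC$ satisfies
\begin{equation}\label{eq:exact}
\E\bigl[\Sh(X,Y)\one\{Y\in\CC(X)\}\bigr]\ge\E\sup_{q\in\Lambda}P_Ng_q(\Sh),
\end{equation}
with equality for $\CC=\Ch$.
\end{proposition}

The proof is in Appendix~\ref{app:valid}. If $\Sh$ is the inverse conditional density, the left side of \eqref{eq:exact} is the expected length. The conic rule is then the shortest ex-valid rule at every sample size.

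\paragraph{Finite-sample guarantees}
The next two conditions are needed for efficiency only.

\begin{assum}\label{A1}
There is $\delta>0$ such that $P_Xw\ge\delta$ for all $w\in\W$.
\end{assum}

\begin{assum}\label{A2}
There are an oracle score $\Ss\colon\X\times\Y\to[0,M]$ and a threshold $\qs\colon\X\to[0,M]$ in the $L^2(P_X)$-closure of $\Lambda$ with the following properties. Put $F(t\mid x)=\PP(\Ss\le t\mid X=x)$ and $u^\star(x)=F(\qs(x)\mid x)-\tau$.
\begin{itemize}
\item[(i)] $P_X(wu^\star)\ge0$ for all $w\in\W$, and $P_X(\qs u^\star)=0$.
\item[(ii)] There are $0<\mu_{\rm low}\le\mu_{\rm up}$ and $0<r_0\le M$ such that, for $P_X$-almost every $x$, the function $F(\cdot\mid x)$ is $\mu_{\rm up}$-Lipschitz and
$|F(\qs(x)+t\mid x)-F(\qs(x)\mid x)|\ge\mu_{\rm low}|t|$ for $|t|\le r_0$.
\end{itemize}
\end{assum}

Condition A\ref{A1} bounds the normalized likelihood ratios by $1/\delta$. Part (i) of A\ref{A2} says that $\qs$ minimizes the population pinball risk over the closed cone. It does not ask the conditional quantile of $\Ss$ to lie in the cone. Part (ii) is the local mass condition of \cite{Isaev}, placed on the score.

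Define the oracle set, the score error and the loss by
\begin{gather*}
\Cs(x)=\{y:\Ss(x,y)\le\qs(x)\},\qquad
\epsilon=\|e\|,\qquad e(x)=\|\Sh(x,\cdot)-\Ss(x,\cdot)\|_{L^\infty(P_{Y\mid X=x})},\\
\Loss(\CC)=\E\bigl[\Ss(X,Y)\bigl(\one\{Y\in\CC(X)\}-\one\{Y\in\Cs(X)\}\bigr)\bigr],
\end{gather*}
where all $N$ pairs are i.i.d.\ from $P$. The main case is $\Ss=1/p$, where $p(y\mid x)\ge1/M$ is the conditional density with respect to the measure that defines length. Then
\[
\Loss(\CC)=\E|\CC(X)|-\E|\Cs(X)| .
\]
In general, $P_X(\qs u^\star)=0$ gives
\begin{equation}\label{eq:decomp}
\Loss(\CC)=\E\bigl[\qs(X)\bigl(\one\{Y\in\CC(X)\}-\tau\bigr)\bigr]
+\E\bigl[|\Ss-\qs|\,\one\{Y\in\CC(X)\triangle\Cs(X)\}\bigr].
\end{equation}
Both terms are nonnegative if \eqref{eq:valid} holds under $P$. Hence, for $\Ss=1/p$, the set $\Cs$ is the shortest valid set available to someone who knows $P$. Write $\Cov_{\CC}(x)=P_{Y\mid X=x}(\CC(x))$ for the realized coverage profile.

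\begin{theorem}\label{thm:upper}
Assume A\ref{A1} and A\ref{A2}. There is a constant $C_0$, depending only on $(\alpha,\delta,M,\mu_{\rm low},\mu_{\rm up},r_0)$, such that, for every $m\ge1$,
\[
\frac1{4\mu_{\rm up}}\,\E\|\Cov_{\Ch}-\Cov_{\Cs}\|^2\le\Loss(\Ch)\le C_0\bigl(\epsilon^2+\Rad_N\bigr).
\]
\end{theorem}

The proof is in Appendix~\ref{app:upper}.

\paragraph{Discussion}
The cone $\Lambda$ needs no penalty because its members are nonnegative: under A\ref{A1}, the mean of $q=\sum_ja_jw_j$ controls $\sum_ja_j$. Quantile regression over $\Lambda$ is therefore confined to a multiple of $\V$.

We call $\Ss$ \emph{calibrated} if $F(1\mid x)=\tau$ almost everywhere and A\ref{A2}(ii) holds with $\qs\equiv1$. Then A\ref{A2} holds for every class with $1\in\Lambda$.
For example, let $\Y=[-M_0,M_0]$, with conditional densities bounded above and below as in \cite{Isaev}. The oracle score of conformalized quantile regression, divided by $M_0$ and increased by one, is calibrated. The error $\epsilon$ is then at most a multiple of the $L^2(P_X)$ error of the fitted endpoints. Theorem~\ref{thm:upper} bounds the root mean square of $\Cov_{\Ch}-\tau$ by a multiple of $\epsilon+\Rad_N^{1/2}$. By A\ref{A1}, the same holds in $L^2(Q_X)$ simultaneously for all admissible targets.

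\section{Minimax Limits under Unknown Covariate Shift}\label{sec:minimax}

The lower bounds use one structural condition. For groups, it is closure under complements.

\begin{assum}\label{A3}
If $w\in\W$, then $1-w\in\W$.
\end{assum}

\begin{theorem}\label{thm:ex}
Assume A\ref{A3}, let $P_X$ be arbitrary, and let $\Ss$ be calibrated. Every ex-valid rule, even one that depends on $P$, satisfies
\[
\Loss(\CC)\ge c\,\Rad_N,
\]
where $c>0$ depends only on $(\alpha,\mu_{\rm up})$.
\end{theorem}

The proof is in Appendix~\ref{app:ex}. Theorems~\ref{thm:upper} and~\ref{thm:ex} determine the optimal loss up to constants at each calibrated law. By Lemma~\ref{lem:offset}(ii), this loss tends to zero exactly when $\W$ is a Glivenko--Cantelli class for $P_X$.

To compare with the larger family of iid-valid rules, we fix a benchmark. Let $\Y=[0,1]$ with Lebesgue measure. Let $\mathcal P$ be the set of conditional densities $p\ge1/M$ for which $\Ss=1/p$ is calibrated. The constants $M,\mu_{\rm up},1/\mu_{\rm low},1/r_0$ are fixed and large enough in terms of $\alpha$. For $p\in\mathcal P$, the oracle $\{p\ge1\}$ is the shortest marginally valid set and also has exact conditional coverage. The constraints \eqref{eq:valid} thus cost the oracle nothing. For a constant $A>0$, define
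\begin{equation}\label{eq:price}
\Riid=\sup_{\Sh}\ \inf_{\CC\text{ iid-valid}}\ \sup_{p\in\mathcal P}
\Bigl\{\E|\CC(X)|-\E|\Cs(X)|-A\epsilon^2\Bigr\},
\end{equation}
and define $\Rex$ in the same way with ex-valid rules. The rule may depend on $\Sh$, $\W$ and $P_X$, and it need not be a threshold rule.

Let $h(r)$ be the logarithm of the largest number of functions in $\{v\in\V:\|v\|\le r\}$ with pairwise distances at least $r/2$. Set
\[
\varrho_m=\sup\{r>0:h(r)\ge mr^2\}.
\]

\begin{theorem}\label{thm:iid}
Assume A\ref{A3}. For every $P_X$, $m\ge1$ and $A>0$,
\[
\Riid\ge\frac{c_\alpha}{1+A}\,\varrho_m^2,
\]
where $c_\alpha>0$ depends only on $\alpha$. The bound persists if \eqref{eq:valid} is required only under the laws $P_X\otimes p$ with $p\in\mathcal P$.
\end{theorem}

The proof is in Appendix~\ref{app:iid}.

\paragraph{Lower-bound construction}
Draw a random $V\in\V$ and move the oracle endpoint by $aV$, where $a$ is small. The uncorrected set then undercovers by an amount of order $a\|V\|^2$ under the shift $1+V$, whereas $\epsilon^2$ has order $a^2\|V\|^2$. A rule can avoid paying for this deficit only to the extent that it learns $V$. We choose a prior of variance $\asymp\varrho_m^2$ whose posterior mean has mean square $O(a^2\varrho_m^2)$. For small $a$, the term linear in $a$ dominates.

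\begin{corollary}\label{cor:main}
Assume A\ref{A1} and A\ref{A3}, and let $A\ge C_0$. Then
\[
\frac{c_\alpha}{1+A}\,\varrho_m^2\le\Riid\le\Rex,
\qquad
c\,\Rad_N\le\Rex\le C_0\Rad_N .
\]
Suppose in addition that, for some $\theta\in(0,2)$, the covering numbers of $\V$ satisfy
\begin{equation}\label{eq:entropy}
c_1t^{-\theta}\le\log\mathcal N(t,\V,L^2(P_X))\le\sup_\mu\log\mathcal N(t,\V,L^2(\mu))\le C_1t^{-\theta}
\end{equation}
for all small $t>0$, where $\mu$ ranges over probability measures. Then $\Riid\asymp\Rex\asymp m^{-2/(2+\theta)}$.
\end{corollary}

The proof is in Appendix~\ref{app:cor}.

For the first row of the table, let $P_X$ be uniform on $K$ atoms and let $\W=[1/4,3/4]^K$. Lemma~\ref{lem:offset}(iii) gives $\Rad_N\le K/(4N)$. Since $\V\supset[-1/4,1/4]^K$, the Varshamov--Gilbert bound gives $h(r)\ge K/8$ for $r\le1/4$. Both prices therefore have order $K/m$ when $K\le m$. This is the square of the $K$-atomic profile rate in \cite{Isaev}.

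\section{Overlapping Groups and Smooth Shifts}

In this section $A$ is a sufficiently large constant. Other constants may depend on every parameter except $m$, $\Sh$ and the conditional law.

\paragraph{Restricted conditional coverage}
Let $\G$ be a class of subsets of $\X$ and let $\delta\in(0,1)$. Following \cite{BCRT}, call a rule \emph{$(\G,\delta)$-valid} if
\[
\PP\{Y\in\CC(X)\mid X\in G\}\ge1-\alpha
\]
for every i.i.d.\ law and every $G\in\G$ with $P_X(G)\ge\delta$. The list of protected groups now depends on the unknown $P_X$. Suppose that
\begin{equation}\label{eq:haussler}
\sup_\mu\mathcal N\bigl(t,\{\one_G:G\in\G\},L^1(\mu)\bigr)\le C_\G\,t^{-d},\qquad0<t\le1 .
\end{equation}
By Haussler's packing lemma, this holds for every class of VC dimension $d$ \cite{Haussler}. It also holds for the halfspaces of $\R^d$, $d\ge2$ \cite[Lemma~5.14]{Matousek}.

\begin{theorem}\label{thm:vc}
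\textup{(a)} Under \eqref{eq:haussler}, there is a $(\G,\delta)$-valid rule such that, for every $P_X$ and every calibrated $\Ss$,
\[
\Loss(\CC)\le C\bigl(\epsilon^2+m^{-(d+1)/(2d+1)}\bigr).
\]
Neither the rule nor $C$ depends on $P_X$.

\textup{(b)} Let $\G$ consist of the halfspaces of $\R^d$, $d\ge2$, let $P_X$ be uniform on the unit ball, and let $\delta<1/2$. The price \eqref{eq:price} over $(\G,\delta)$-valid rules has order $m^{-(d+1)/(2d+1)}$.
\end{theorem}

The proof is in Appendix~\ref{app:vc}.

\paragraph{H\"older likelihood ratios}
Let $\X=[0,1]^d$, $\beta,L>0$ and $\delta\in(0,1/2)$, and set
\[
\W=\bigl\{w:\delta\le w\le1-\delta,\ \|w-\tfrac12\|_{C^\beta}\le L\bigr\}.
\]
The H\"older norm sums the uniform norms of the derivatives of order less than $\beta$ and the H\"older seminorms of the highest of these derivatives.

\begin{theorem}\label{thm:holder}
Suppose that $P_X$ has a density bounded away from zero and infinity. For every $\beta>0$,
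\[
\Riid\asymp m^{-2\beta/(2\beta+d)},
\qquad\text{whereas}\qquad
\Rex\asymp
\begin{cases}
m^{-2\beta/(2\beta+d)},&\beta>d/2,\\
m^{-\beta/d},&\beta<d/2.
\end{cases}
\]
The rules attaining these rates do not depend on $P_X$.
\end{theorem}

The proof is in Appendix~\ref{app:holder}. For Lipschitz ratios in dimension $d\ge3$, the two prices are $m^{-2/(2+d)}$ and $m^{-1/d}$.
An ex-valid rule must meet every constraint on every realized sample, so it must also correct fluctuations that are pure noise. The optimal iid-valid rule imposes the constraints only at coarse scales. It controls the finer scales with an unbiased quadratic statistic, in which this noise cancels.

\section{Conclusion}

Under exchangeability, the price of exact coverage over a class of covariate shifts is the offset Rademacher complexity of its symmetric convex hull, and the conic rule attains it. For i.i.d.\ data, the price is at least the minimax risk of regression over that hull. This lower bound is attained for regular entropy exponents below $2$ and for all H\"older classes.

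The efficiency results are in expectation and assume bounded scores and bounded likelihood ratios. Their dependence on $\delta$ and $d$ is not optimized. Optimality refers to expected length; we do not claim that the profile bound is optimal in general. For a general class with $\varrho_m^2\ll\Rad_N$, the position of $\Riid$ between these two quantities remains open.

\appendix

\section{Preliminaries}

Below, $C$ and $c$ denote positive constants that may change between lines. They depend only on the parameters allowed in the result being proved. For $a,b>0$, put
\[
\Gamma(a,b)=\sup_{v\in\V}P_N(a\xi v-bv^2),\qquad Z=\sup_{v\in\V}P_N(\xi v),
\]
so that $\Rad_N=\E\,\Gamma(1,1)$.

\begin{lemma}\label{lem:offset}
\textup{(i)} $\min(a,a^2/b)\,\Gamma(1,1)\le\Gamma(a,b)\le\max(a,a^2/b)\,\Gamma(1,1)$.

\textup{(ii)} $Z^2/4\le\Gamma(1,1)\le Z$.

\textup{(iii)} If $\W$ spans a space of dimension $K$, then $\Rad_N\le K/(4N)$.

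\textup{(iv)} Let $T\subset[-R,R]^N$, let $\Psi$ be bounded on $T$, and let each $\psi_i$ be $\ell$-Lipschitz on $[-R,R]$. Then
\[
\E\sup_{t\in T}\Bigl\{\Psi(t)+\sum_i\xi_i\psi_i(t_i)\Bigr\}\le\E\sup_{t\in T}\Bigl\{\Psi(t)+\ell\sum_i\xi_it_i\Bigr\}.
\]
\end{lemma}

\begin{proof}
(i) We have $\Gamma(a,b)=a\Gamma(1,t)$ with $t=b/a$. The function $\Gamma(1,t)$ is nonincreasing in $t$, while $t\Gamma(1,t)=\sup_{v\in t\V}P_N(\xi v-v^2)$ is nondecreasing. Thus $\Gamma(1,t)$ lies between $\Gamma(1,1)$ and $\Gamma(1,1)/t$.

(ii) The upper bound is clear. For the lower bound, use the functions $(Z/2)v\in\V$ and $|v|\le1$.

(iii) Let $\Pi$ be the orthogonal projection of $\R^N$ onto the span of the vectors $(w(X_i))_i$. Then $\Gamma(1,1)\le|\Pi\xi|^2/(4N)$, and $\E|\Pi\xi|^2\le K$.

(iv) This is the usual contraction argument \cite{LT}. Fix all signs except $\xi_1$ and absorb their terms into $\Psi$. The mean over $\xi_1$ equals
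\[
\tfrac12\sup_{t,t'}\bigl\{\Psi(t)+\Psi(t')+\psi_1(t_1)-\psi_1(t_1')\bigr\}
\le\tfrac12\sup_{t,t'}\bigl\{\Psi(t)+\Psi(t')+\ell|t_1-t_1'|\bigr\}.
\]
By symmetry in $(t,t')$, the absolute value can be dropped. This replaces $\psi_1(t_1)$ by $\ell t_1$. Repeat for the other coordinates.
\end{proof}

We also record a consequence of A\ref{A3}. First, $1=w+(1-w)\in\Lambda$. Next, for $v=\sum_ja_jw_j\in\V$,
\begin{equation}\label{eq:center}
1+v=\sum_{a_j>0}a_jw_j+\sum_{a_j<0}|a_j|(1-w_j)+\Bigl(1-\sum_{a_j<0}|a_j|\Bigr)\in\Lambda .
\end{equation}

\section{Proofs for Conic Calibration}

\subsection{Proof of Proposition~\ref{prop:valid}}\label{app:valid}

The set $\mathcal Z$ is compact and convex, and it contains $(1,\dots,1)$. The solution of smallest norm is therefore unique, and permuting the pairs permutes its coordinates. Countably many constraints define $\mathcal Z$, so two applications of the measurable maximum theorem \cite[Theorem~18.19]{AB} show that $z$ is measurable.

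Let $z,z'$ be the solutions for two values $s,s'$ of the last score. Adding their optimality inequalities gives $(s-s')(z_N-z_N')\le0$. Hence $\Ch(x)$ is a sublevel set of the score.

Now take any rule $\CC$ and any $N$ pairs. Let $\bar z_i$ be the probability that $Y_i\in\CC(X_i)$ when the other $m$ pairs, in uniformly random order, form the calibration sample. Under every exchangeable law and for every bounded measurable $f$,
\begin{equation}\label{eq:bag}
\E\bigl[f(X,Y)\one\{Y\in\CC(X)\}\bigr]=\E P_N(f\bar z).
\end{equation}
If $\bar z\in\mathcal Z$ for every sample, then \eqref{eq:bag} gives ex-validity. Conversely, applying \eqref{eq:valid} to a uniformly permuted fixed sample shows that an ex-valid rule has $\bar z\in\mathcal Z$.

For the conic rule, $\bar z=z$. It is thus ex-valid, and by \eqref{eq:bag} with $f=\Sh$ it minimizes the left side of \eqref{eq:exact}. Finally, the minimax theorem applies because $[0,1]^N$ is compact, and it gives
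\begin{equation}\label{eq:dual}
P_N(\Sh z)=\sup_{q\in\Lambda}\ \min_{z'\in[0,1]^N}P_N\bigl[\Sh z'-q(z'-\tau)\bigr]=\sup_{q\in\Lambda}P_Ng_q(\Sh).
\end{equation}
This proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\emph{Step 1: the profile bound.}
Condition on the calibration sample, on $U$ and on $X=x$. Let $a(x)$ be the conditional probability of $\Ch(x)\triangle\Cs(x)$. By A\ref{A2}(ii), the conditional mean of $|\Ss-\qs|\one\{Y\in\Ch\triangle\Cs\}$ is at least
\[
\int_0^\infty\bigl(a(x)-2\mu_{\rm up}t\bigr)_+\,dt=\frac{a(x)^2}{4\mu_{\rm up}} .
\]
Hence \eqref{eq:decomp} yields
\begin{equation}\label{eq:symdiff}
\E[a(X)^2]\le4\mu_{\rm up}\Loss(\Ch).
\end{equation}
Since $|\Cov_{\Ch}-\Cov_{\Cs}|\le a$, the first inequality of the theorem follows.

\emph{Step 2: reduction to an empirical excess risk.}
Put $R=4M/(\alpha\delta)$, and let $\Lambda_0$ consist of the functions $\sum_ja_jw_j\in\Lambda$ with $\sum_ja_j\le R/2$. Choose $q_k\in\Lambda$ converging to $\qs$ in $L^2(P_X)$ and almost everywhere. For large $k$ we have $P_Xq_k\le2M$, and A\ref{A1} then gives $q_k\in\Lambda_0$. Thus, almost surely, $\qs$ is a limit of members of $\Lambda_0$ on the sample. In particular, $P_N[\qs(z-\tau)]\ge0$.

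Let $D(t,z)=t_+z+t_-(1-z)$ and $h_q=g_q(\Sh)-g_{\qs}(\Sh)$. Equation \eqref{eq:dual} gives
\[
W:=\sup_{q\in\Lambda}P_Nh_q=P_N\bigl[\qs(z-\tau)+D(\Sh-\qs,z)\bigr]\in[0,2M].
\]
Equations \eqref{eq:decomp} and \eqref{eq:bag} give
\[
\Loss(\Ch)=\E P_N\bigl[\qs(z-\tau)+D(\Ss-\qs,z)\bigr].
\]
If $|\Ss-\qs|>2e$, then $\Sh-\qs$ has the same sign as $\Ss-\qs$ and at least half its size. Hence
\[
D(\Ss-\qs,z)\le2D(\Sh-\qs,z)+2e\,\one\{|\Ss-\qs|\le2e\}.
\]
By A\ref{A2}(ii), it follows that
\begin{equation}\label{eq:toW}
\Loss(\Ch)\le2\E W+8\mu_{\rm up}\epsilon^2 .
\end{equation}

\emph{Step 3: restriction to $\Lambda_0$.}
Let $\Omega$ be the event that $P_Nw\ge\delta/2$ for all $w\in\W$. Markov's inequality, symmetrization and Lemma~\ref{lem:offset}(ii) give
\[
\PP(\Omega^c)\le\frac4{\delta^2}\,\E\sup_{v\in\V}|(P_N-P_X)v|^2\le\frac{16}{\delta^2}\,\E Z^2\le\frac{64}{\delta^2}\,\Rad_N .
\]
On $\Omega$, every $q\in\Lambda\setminus\Lambda_0$ has $P_Nq>M/\alpha$. For such $q$,
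\[
P_Ng_q(\Sh)\le M-\alpha P_Nq<0=P_Ng_0(\Sh).
\]
Thus $W$ equals $W_0:=\sup_{q\in\Lambda_0}P_Nh_q$ on $\Omega$. Since $W_0\ge0$ almost surely,
\begin{equation}\label{eq:toW0}
\E W\le\E W_0+128M\delta^{-2}\Rad_N .
\end{equation}

\emph{Step 4: curvature.}
For $q\in\Lambda_0$, put $v=q-\qs$. Then $|v|\le R$ and
\begin{equation}\label{eq:hq}
h_q=\int_0^{v(X)}\bigl(\tau-\one\{\Sh\le\qs(X)+t\}\bigr)\,dt .
\end{equation}
The conditional distribution functions of $\Sh$ and $\Ss$ differ by at most $\mu_{\rm up}e(x)$. For $|t|\le R$, monotonicity and A\ref{A2}(ii) give $|F(\qs+t\mid x)-F(\qs\mid x)|\ge6\lambda|t|$, where $\lambda=\mu_{\rm low}r_0/(6R)$. Also, $P_X(vu^\star)\ge0$ by A\ref{A2}(i). Therefore
\[
Ph_q\le-P_X(vu^\star)-3\lambda\|v\|^2+\mu_{\rm up}\epsilon\|v\|\le-2\lambda\|v\|^2+C\epsilon^2 ,
\]
and so
\[
P_Nh_q\le(P_N-P)(h_q+\lambda v^2)-\lambda(P_N+P)v^2+C\epsilon^2 .
\]

\emph{Step 5: symmetrization.}
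By Jensen's inequality, replacing $P$ by the empirical measure of an independent sample can only increase the expected supremum. The quadratic penalty is then invariant under swaps between the two samples. Random swaps give
\[
\E W_0\le2\,\E\sup_{q\in\Lambda_0}P_N\bigl[\xi(h_q+\lambda v^2)-\lambda v^2\bigr]+C\epsilon^2 .
\]
At each sample point, \eqref{eq:hq} shows that $h_q+\lambda v^2$ is a $(1+2\lambda R)$-Lipschitz function of $v(X_i)\in[-R,R]$. On the sample, each $v$ is a limit of members of $R\V$. Parts (iv) and (i) of Lemma~\ref{lem:offset} yield
\[
\E W_0\le2\,\E\,\Gamma\bigl((1+2\lambda R)R,\ \lambda R^2\bigr)+C\epsilon^2\le C(\Rad_N+\epsilon^2).
\]
Combine this with \eqref{eq:toW} and \eqref{eq:toW0}.\qed

\section{Proofs for the Minimax Limits}

\subsection{Proof of Theorem~\ref{thm:ex}}\label{app:ex}

Apply Proposition~\ref{prop:valid} to the score $\Ss$. Since $\Ss$ is calibrated, $Pg_1(\Ss)=\E[\Ss\one\{\Ss\le1\}]$. By \eqref{eq:center},
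\[
\Loss(\CC)\ge\E\sup_{v\in\V}P_N\bigl[g_{1+v}(\Ss)-g_1(\Ss)\bigr].
\]
Let $\sigma_i=\tau-\one\{\Ss(X_i,Y_i)\le1\}$. These variables are i.i.d., centered and independent of the covariates. As in \eqref{eq:hq},
\[
g_{1+v}(\Ss)-g_1(\Ss)=\sigma v-\int_0^{v}\bigl(\one\{\Ss\le1+t\}-\one\{\Ss\le1\}\bigr)\,dt .
\]
The integral is nonnegative, and its mean given $X$ is at most $\mu_{\rm up}v^2/2$. Each value of $\sigma$ has probability at least $\alpha\tau$. Hence its mean given $(X,\sigma)$ is at most $bv^2$, where $b=\mu_{\rm up}/(2\alpha\tau)$. Conditioning on all the $(X_i,\sigma_i)$ and applying Jensen's inequality gives
\[
\Loss(\CC)\ge\E\Phi(\sigma),\qquad\Phi(s)=\sup_{v\in\V}P_N(sv-bv^2).
\]
The function $\Phi$ is convex, and it is even because $\V$ is symmetric. For an independent copy $\sigma'$, we thus have $\E\Phi(\sigma)\ge\E\Phi((\sigma-\sigma')/2)$. The variable $(\sigma_i-\sigma_i')/2$ has the law of $\xi_i|\sigma_i-\sigma_i'|/2$, and $\E|\sigma_i-\sigma_i'|/2=\alpha\tau$. One more use of Jensen's inequality gives $\Loss(\CC)\ge\E\,\Gamma(\alpha\tau,b)$. Lemma~\ref{lem:offset}(i) completes the proof.\qed

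\subsection{Proof of Theorem~\ref{thm:iid}}\label{app:iid}

The first lemma tilts a packing so that its mean is stable under small changes of measure. It is in the spirit of entropy-efficient measure decompositions \cite{Eldan}. Write $\bar v_\pi$ for the mean of a distribution $\pi$ on $L^2(P_X)$.

\begin{lemma}\label{lem:prior}
If $r>0$ and $h(r)\ge mr^2$, there is a finitely supported distribution $\pi$ on $\V$ such that
\begin{equation}\label{eq:transport}
\|\bar v_\nu-\bar v_\pi\|^2\le\frac8m\KL(\nu\Vert\pi)\qquad\text{for all }\nu\ll\pi,
\end{equation}
and such that independent $V',V''\sim\pi$ satisfy $\E\|V'-V''\|^2\ge r^2/32$.
\end{lemma}

\begin{proof}
Choose a finite $r/2$-separated set $T\subset\{v\in\V:\|v\|\le r\}$ with $H:=\log|T|\ge mr^2$. Then $H\ge\log2$. Let $\pi_0$ be uniform on $T$, and let $\pi$ maximize
\[
G(\nu)=\|\bar v_\nu\|^2-\frac8m\KL(\nu\Vert\pi_0)
\]
over distributions on $T$. Since $t\log t$ has slope $-\infty$ at zero, $\pi$ has full support. Stationarity says that $2\langle\bar v_\pi,v\rangle-(8/m)\log(\pi(v)/\pi_0(v))$ is constant on $T$. Consequently,
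\[
0\ge G(\nu)-G(\pi)=\|\bar v_\nu-\bar v_\pi\|^2-\frac8m\KL(\nu\Vert\pi),
\]
which is \eqref{eq:transport}.

From $G(\pi)\ge G(\pi_0)\ge0$ we get $\KL(\pi\Vert\pi_0)\le mr^2/8\le H/8$. The entropy of $\pi$ is thus at least $7H/8$. If some atom had mass at least $7/8$, the entropy would be at most $0.38+H/8$. This would force $H<\log2$. Hence $\PP(V'\ne V'')\ge1/8$, and the separation of $T$ gives the last claim.
\end{proof}

\emph{Step 1: the conditional densities.}
In this proof, $C$ depends only on $\alpha$. Put $\kappa=\alpha\tau/6$ and $b_0=\tau-2\kappa$. For $|b-b_0|\le\kappa$, define on $[0,1]$
\[
f_b(y)=1+\frac{2(\tau-b)}{b^2}(b-y)_+-\frac{2(\tau-b)}{(1-b)^2}(y-b)_+ .
\]
Then $\int_0^bf_b=\tau$, $\int_b^1f_b=\alpha$ and $1/3\le f_b\le3$. The function $f_b$ decreases with slopes between $2\kappa$ and $C$ in absolute value. It equals $1$ at $b\in[\tau/2,\tau]$, and $\sup_y|f_b-f_{b'}|\le C|b-b'|$.
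For every measurable $b(\cdot)$ with values in $[b_0-\kappa,b_0+\kappa]$, the density $p(y\mid x)=f_{b(x)}(y)$ therefore belongs to $\mathcal P$. Its oracle is $\Cs(x)=[0,b(x)]$.

Fix $r>0$ with $h(r)\ge mr^2$, and take $V',V''$ from Lemma~\ref{lem:prior}. For $0<a\le\kappa$, set
\[
V=\frac{V'-V''}2\in\V,\qquad b=b_0+aV,\qquad\Sh=1/f_{b_0},\qquad s^2=\E\|V\|^2\ge\frac{r^2}{128}.
\]
Given $(V',V'')$, draw the calibration sample $\mathcal D$ from $(P_X\otimes f_b)^{\otimes m}$. The score error satisfies $\E\epsilon^2\le Ca^2s^2$.

\emph{Step 2: the posterior mean.}
Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence gives
\[
I(V',V'';\mathcal D)\le m\,\E\KL(P_X\otimes f_b\,\Vert\,P_X\otimes f_{b_0})\le Cma^2s^2 .
\]
Apply \eqref{eq:transport} to the posterior law of $V'$. This gives
\[
\E\bigl\|\E[V'\mid\mathcal D]-\bar v_\pi\bigr\|^2\le\frac8m\,I(V';\mathcal D)\le Ca^2s^2 .
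\]
The same holds for $V''$, so
\begin{equation}\label{eq:post}
\E\bigl\|\E[V\mid\mathcal D]\bigr\|^2\le Ca^2s^2 .
\end{equation}

\emph{Step 3: the cost of validity.}
Let $\phi(\mathcal D,x,y)\in[0,1]$ be the inclusion probability of a valid rule. For each value of $V$, \eqref{eq:center} shows that \eqref{eq:valid} holds with $w=1+V$. Subtract this nonnegative quantity from the excess length, and use $\int_0^bf_b=\tau$. Averaging over $V$ gives
\begin{align*}
\E\Loss(\CC)&\ge\E\iint(\phi-\one_{[0,b]})(1-wf_b)\,dy\,dP_X\\
&=\E\iint(\phi-\one_{[0,b_0]})(1-wf_b)\,dy\,dP_X+\E\int\!\!\int_{b_0}^{b}(wf_b-1)\,dy\,dP_X .
\end{align*}
For $y$ between $b_0$ and $b(x)$, we have $|wf_b-1-V|=w|f_b-1|\le Ca|V|$. The second term is therefore at least $(a-Ca^2)s^2$.

For the first term, write
\[
1-wf_b=(1-f_{b_0})-\bigl\{Vf_{b_0}+w(f_b-f_{b_0})\bigr\}.
\]
Given $\mathcal D$, the mean of the expression in braces is bounded in absolute value by
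\[
B(x)=3\bigl|\E[V(x)\mid\mathcal D]\bigr|+Ca\,\E\bigl[|V(x)|\bigm|\mathcal D\bigr].
\]
By \eqref{eq:post}, $\E\|B\|^2\le Ca^2s^2$. The function $\psi=\phi-\one_{[0,b_0]}$ is determined by $\mathcal D$. It satisfies $|\psi|\le1$ and $\psi(1-f_{b_0})\ge2\kappa|\psi||y-b_0|$. The first term is thus at least
\[
-\E\iint\bigl(B(x)-2\kappa|y-b_0|\bigr)_+\,dy\,dP_X\ge-\frac{\E\|B\|^2}{2\kappa}\ge-Ca^2s^2 .
\]
Altogether,
\[
\E\bigl[\Loss(\CC)-A\epsilon^2\bigr]\ge\bigl\{a-C(1+A)a^2\bigr\}s^2 .
\]
Take $a=\min\{\kappa,1/(2C(1+A))\}$, and then take the supremum over $r$. Validity was used only under laws $P_X\otimes p$ with $p\in\mathcal P$.\qed

\subsection{Proof of Corollary~\ref{cor:main}}\label{app:cor}

Every ex-valid rule is iid-valid. The first display thus follows from Theorems~\ref{thm:upper}, \ref{thm:ex} and~\ref{thm:iid}, where Theorem~\ref{thm:ex} is used with $\Sh=\Ss$. Now assume \eqref{eq:entropy}. We take the centers of covering balls in $\V$, which affects only the constants. After increasing $C_1$, the upper bound holds for all $t>0$.

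\emph{Upper bound on $\Rad_N$.}
Let $Z_r=\sup\{P_N(\xi v):v\in\V,\ P_Nv^2\le r^2\}$. If $P_Nv^2=t^2>r^2$, then $(r/t)v\in\V$ gives $P_N(\xi v)\le(t/r)Z_r$. Hence
\[
\Gamma(1,1)\le Z_r+\frac{Z_r^2}{4r^2}.
\]
Dudley's entropy bound \cite[Section~2.2]{vdVW} gives $(\E Z_r^2)^{1/2}\le Cr^{1-\theta/2}N^{-1/2}$. With $r^2=N^{-2/(2+\theta)}$ we obtain $\Rad_N\le Cr^2$.

\emph{Lower bound on $\varrho_m$.}
This step follows \cite{YangBarron} and applies to every $\theta>0$. Write $H(t)=\log\mathcal N(t,\V,L^2(P_X))$. For $v_0\in\V$, the map $v\mapsto(v-v_0)/2$ sends $\{v\in\V:\|v-v_0\|\le2r\}$ into $\{v\in\V:\|v\|\le r\}$. A maximal $r$-separated subset of the former set thus has at most $e^{h(r)}$ points. Hence $H(r)\le H(2r)+h(r)$.

The function $h$ is nonincreasing because $\V$ is star-shaped, so $H(r)\le H(2^kr)+kh(r)$. Choose $k$ with $C_12^{-k\theta}\le c_1/2$. Then $h(r)\ge c_1r^{-\theta}/(2k)$ for small $r$, and $\varrho_m^2\ge c\,m^{-2/(2+\theta)}$.\qed

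\section{Proofs for Groups and Smooth Shifts}

Both upper bounds enlarge the conic rule in the same way. Let $\rho\in[0,1]$ be a symmetric function of the pairs in \eqref{eq:LP}; it may also depend on independent data. \emph{Inflating by $\rho$} means replacing $z$ by $z'=z+\rho(1-z)$. Identity \eqref{eq:bag} holds for the new rule with $\bar z=z'$, and
\begin{equation}\label{eq:inflate}
z'-\tau=(1-\rho)(z-\tau)+\rho\alpha .
\end{equation}
The loss increases by at most $M\E\rho$.

\subsection{Proof of Theorem~\ref{thm:vc}}\label{app:vc}

We use two published entropy bounds. Put $\theta=2d/(d+1)$, so that $2/(2+\theta)=(d+1)/(2d+1)$.
\begin{itemize}
\item If a class bounded by $1$ has $L^2(\mu)$ covering numbers at most $Ct^{-2d}$, its symmetric convex hull has $L^2(\mu)$ entropy at most $C't^{-\theta}$. The constant $C'$ depends only on $(C,d)$ \cite[Theorem~2.6.9]{vdVW}. By \eqref{eq:haussler}, this applies uniformly in $\mu$ to both classes $\W$ below.
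\item On a Euclidean ball in $\R^d$, $d\ge2$, with Lebesgue measure, the symmetric convex hull of the halfspace indicators has $L^2$ entropy at least $ct^{-\theta}$ for small $t$ \cite{SiegelXu}.
\end{itemize}

\emph{Part (a).}
Run the conic rule with
\[
\W=\{1\}\cup\bigl\{(\one_G+\delta/2)/2:G\in\G\bigr\}.
\]
This class satisfies A\ref{A1} with constant $\delta/4$ for every $P_X$. Theorem~\ref{thm:upper} and the bound on $\Rad_N$ in Appendix~\ref{app:cor} give $\Loss(\Ch)\le C(\epsilon^2+m^{-2/(2+\theta)})$.

Let $o=P_N(z-\tau)\in[0,\alpha]$. The constraints give $P_N[\one_G(z-\tau)]\ge-\delta o/2$. Inflate by $\rho=o/\alpha$. By \eqref{eq:inflate},
\[
P_N[\one_G(z'-\tau)]\ge o\,\bigl(P_N\one_G-\delta/2\bigr)\ge-\frac{\alpha\delta}2\,\one\{P_N\one_G<\delta/2\}.
\]
If $P_X(G)\ge\delta$, Chernoff's inequality bounds the probability of the last event by $\rho'=e^{-N\delta/8}$. Inflate once more, by $\rho'$, to obtain $z''$. Then
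\[
\E P_N[\one_G(z''-\tau)]\ge-\frac{\alpha\delta}2\rho'+\alpha\delta\rho'\ge0 ,
\]
so the final rule is $(\G,\delta)$-valid. By \eqref{eq:decomp} with $\qs\equiv1$, we have $\E o\le\Loss(\Ch)$. The final loss is thus at most $(1+M/\alpha)\Loss(\Ch)+M\rho'$.

\emph{Part (b).}
The upper bound is part (a). Since $\delta<1/2$, there is a small closed ball $B$ around the origin such that every halfspace whose boundary meets $B$ has mass in $[\delta,1-\delta]$. Let $\W$ consist of the indicators of these halfspaces, open and closed. This class satisfies A\ref{A1} and A\ref{A3}. A $(\G,\delta)$-valid rule satisfies \eqref{eq:valid} under every i.i.d.\ law with marginal $P_X$.

Every halfspace indicator agrees almost everywhere on $B$ with a member of $\W$. The two entropy bounds therefore give \eqref{eq:entropy}. The claim follows from Theorem~\ref{thm:iid} and the bound on $\varrho_m$ in Appendix~\ref{app:cor}. Corollary~\ref{cor:main}, applied to this $\W$, gives the second row of the table.\qed

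\subsection{Proof of Theorem~\ref{thm:holder}}\label{app:holder}

The next lemma uses collision statistics, which are standard in distribution testing \cite{GR}. Its lower bound on $\E T$ holds for every distribution, and this is what preserves exact validity.

\begin{lemma}\label{lem:collision}
Let $(I_i,\zeta_i)$, $i\le n$, be i.i.d.\ in $\{1,\dots,K\}\times[-1,1]$, with $n\ge2$. Put $p_k=\PP(I_1=k)$ and $b_k=\E[\zeta_1\one\{I_1=k\}]$. There is a statistic $T\in[0,2]$ such that, for every such law and a universal constant $C$,
\[
|b|_1\le\E T\le C\sqrt K\Bigl(|b|_2+\sqrt{|p|_2/n}+1/n\Bigr).
\]
\end{lemma}

\begin{proof}
Let
\[
U_\zeta=\frac1{n(n-1)}\sum_{i\ne j}\zeta_i\zeta_j\one\{I_i=I_j\},
\]
and let $U_1$ be the same statistic with $\zeta\equiv1$. Put $s=|p|_2/n$. Then $\E U_\zeta=|b|_2^2$, and the variance formula for U-statistics gives
\[
\operatorname{Var}U_\zeta\le\frac4n\sum_kp_kb_k^2+\frac{2|p|_2^2}{n(n-1)}\le4s|b|_2^2+4s^2 .
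\]
By Chebyshev's inequality, with probability at least $3/4$,
\[
U_\zeta\ge|b|_2^2-4\sqrt s\,|b|_2-4s\ge\tfrac12|b|_2^2-12s .
\]
Likewise, with probability at least $3/4$,
\[
U_1\ge\tfrac12|p|_2^2-12s\ge\tfrac14|p|_2^2-144/n^2 .
\]
When both events occur,
\[
|b|_2^2\le\Xi:=2|U_\zeta|+48\sqrt{U_1}/n+576/n^2 .
\]
Set $T=2\min\{1,\sqrt{K\Xi}\}$. Since $|b|_1\le\min\{1,\sqrt K|b|_2\}$, we have $T\ge2|b|_1$ with probability at least $1/2$. This proves the lower bound.

The variance bound gives $\E|U_\zeta|\le2|b|_2^2+3s$, and $\E\sqrt{U_1}\le|p|_2$. The upper bound now follows from $\E T\le2\sqrt{K\E\Xi}$.
\end{proof}

\emph{Step 1: the exchangeable price and the lower bounds.}
The class $\W$ satisfies A\ref{A1} and A\ref{A3}. The set $\V$ lies in a H\"older ball. It also contains one, because $w-1/2=\{w-(1-w)\}/2$. H\"older balls have entropy of order $t^{-d/\beta}$ in both the uniform norm and the Lebesgue $L^2$ norm \cite{KT}. Thus \eqref{eq:entropy} holds with $\theta=d/\beta$. Theorem~\ref{thm:iid} and Appendix~\ref{app:cor} give $\Riid\ge c\,m^{-2\beta/(2\beta+d)}$ for all $\beta$. Corollary~\ref{cor:main} settles the case $\beta>d/2$.

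Let $\beta<d/2$. Dudley's bound, truncated at $t=N^{-\beta/d}$, gives
\[
\Rad_N\le\E Z\le C\Bigl(t+N^{-1/2}\int_t^1u^{-d/(2\beta)}\,du\Bigr)\le CN^{-\beta/d}.
\]
For the converse, split $[0,1]^d$ into $k^d$ equal cubes, where $k=\lceil N^{1/d}\rceil$. In cube $j$, place a rescaled copy $\varphi_j$ of a smooth bump with values in $[0,1]$ that equals $1$ on a central subcube. For a small constant $c_2$ and all signs $s_j$, the function $c_2k^{-\beta}\sum_js_j\varphi_j$ belongs to $\V$.

With probability bounded away from zero, cube $j$ contains exactly one sample point and that point lies in the central subcube. Hence $\E|\sum_i\xi_i\varphi_j(X_i)|\ge c$. Optimizing the signs gives
\[
\Rad_N\ge c\,c_2k^{-\beta}-c_2^2k^{-2\beta}.
\]
For small $c_2$, this has order $N^{-\beta/d}$. By Corollary~\ref{cor:main}, $\Rex\asymp m^{-\beta/d}$.

\emph{Step 2: conformal calibration at a coarse scale.}
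It remains to construct an iid-valid rule with loss at most $C(\epsilon^2+m^{-2\beta/(2\beta+d)})$. We may assume that $m$ exceeds a constant depending on $(\alpha,\delta,\beta,d,L)$, since otherwise $\CC\equiv\Y$ suffices.

Let $J$ be the largest integer with $2^J\le m^{1/(2\beta+d)}$, and put $\ell=2^{-J}$. On each dyadic cube of side $2^{-j}$, let $\Pi_jw$ be the Taylor polynomial of $w$ of degree $\lceil\beta\rceil-1$ at the center. Then $\|w-\Pi_jw\|_\infty\le L_12^{-j\beta}$ for a constant $L_1$. For large $m$, we have $\eta:=L_1\ell^\beta\le\alpha\delta/2$.

Split the calibration sample into two halves. From now on, $N-1$ is the size of the first half, and $P_N$ averages over this half and the test pair. On these pairs, run the conic rule $\Ch$ for the class $\{1\}\cup\Pi_J\W$. This class takes values in $[\delta/2,1]$ and spans a space of dimension at most $C\ell^{-d}$. Since $\ell^{-d}/m\le\ell^{2\beta}$, Theorem~\ref{thm:upper} and Lemma~\ref{lem:offset}(iii) give, for calibrated $\Ss$,
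\begin{equation}\label{eq:coarse}
\Loss(\Ch)\le C(\epsilon^2+\ell^{2\beta}).
\end{equation}

\emph{Step 3: a bound for the fine scales.}
Put $z^0=\one\{\Sh\le1\}$ and $u(x)=\E[z^0-\tau\mid X=x]$. For a multi-index $\gamma$ with $|\gamma|<\beta$, let $\varphi_{j,\gamma}(x)=(2^j(x-x_j))^\gamma$, where $x_j$ is the center of the cube of side $2^{-j}$ containing $x$. Thus $|\varphi_{j,\gamma}|\le1$.

Apply Lemma~\ref{lem:collision} to the second half of the sample. Take $K=2^{jd}$, let $I$ be the index of the cube, and let $\zeta=\varphi_{j,\gamma}(X)(z^0-\tau)$. Call the resulting vector and statistic $b_{j,\gamma}$ and $T_{j,\gamma}$.

On each cube of side $2^{-j}$, the difference $\Pi_jw-\Pi_{j-1}w$ is a polynomial bounded by $C2^{-j\beta}$. By equivalence of norms, its coefficients in the basis $(\varphi_{j,\gamma})_\gamma$ are at most $L_22^{-j\beta}$ in absolute value, for a constant $L_2$. Define
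\[
\widehat B=L_1\ell^{2\beta}+L_2\sum_{j=J+1}^{2J}2^{-j\beta}\sum_{|\gamma|<\beta}T_{j,\gamma}.
\]
Then $0\le\widehat B\le C\ell^\beta$. Telescoping from level $J$ to level $2J$ shows that, under every law and for every $w\in\W$,
\begin{equation}\label{eq:fine}
\bigl|P_X[(w-\Pi_Jw)u]\bigr|\le L_1\ell^{2\beta}+L_2\sum_{j=J+1}^{2J}2^{-j\beta}\sum_{|\gamma|<\beta}|b_{j,\gamma}|_1\le\E\widehat B .
\end{equation}

\emph{Step 4: validity.}
Let $\Delta=P_N|z-z^0|$, and inflate $\Ch$ by
\[
\rho=\frac2{\alpha\delta}\bigl(\widehat B+\eta\Delta\bigr).
\]
For large $m$, this is at most $1$ on every sample. Fix $w\in\W$ and put $v=w-\Pi_Jw$, so that $|v|\le\eta$. Using \eqref{eq:inflate}, the constraint for $\Pi_Jw$, and $w\ge\delta$, we get
\begin{align*}
P_N[w(z'-\tau)]&\ge(1-\rho)P_N[v(z-\tau)]+\rho\alpha\delta\\
&\ge P_N[v(z^0-\tau)]-\eta\Delta+\rho(\alpha\delta-\eta)\\
&\ge P_N[v(z^0-\tau)]+\widehat B .
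\end{align*}
Under every i.i.d.\ law, the last line has mean $P_X(vu)+\E\widehat B$. This is nonnegative by \eqref{eq:fine}, so the inflated rule is iid-valid.

\emph{Step 5: length.}
Now let $P_X$ have density at most $\bar p$, and let $\Ss$ be calibrated. Then $\|u\|\le\mu_{\rm up}\epsilon$. At level $j$, every cube has mass at most $\bar p/K$. Hence $|p|_2^2\le\bar p/K$ in Lemma~\ref{lem:collision}, and Cauchy--Schwarz gives $|b_{j,\gamma}|_2^2\le\bar p\|u\|^2/K$. For $j\le2J$,
\[
K^{1/4}m^{-1/2}\le\ell^{-d/2}m^{-1/2}\le\ell^\beta .
\]
The lemma therefore gives $\E T_{j,\gamma}\le C(\epsilon+\ell^\beta)$. Summing over $j$ and $\gamma$ yields $\E\widehat B\le C\ell^\beta(\epsilon+\ell^\beta)$.

To bound $\Delta$, compare both $z$ and $z^0$ with $\one\{\Ss\le1\}$. By \eqref{eq:symdiff} and \eqref{eq:coarse},
\[
\E\Delta\le\sqrt{4\mu_{\rm up}\Loss(\Ch)}+2\mu_{\rm up}\epsilon\le C(\epsilon+\ell^\beta).
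\]
Hence $\E\rho\le C(\epsilon^2+\ell^{2\beta})$. The inflated rule has loss at most
\[
\Loss(\Ch)+M\E\rho\le C\bigl(\epsilon^2+m^{-2\beta/(2\beta+d)}\bigr).
\]
For $A\ge C$, this is the required upper bound on $\Riid$.\qed

\end{document}
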